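\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsfonts, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\red}{\rightsquigarrow}

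\title[Cancellative and inverse semigroups of tropical matrices]{The cancellative and inverse semigroups of tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical matrices, faithful representations, cancellative semigroups, inverse semigroups, bicyclic monoid, polytropes}

\begin{document}

\begin{abstract}
We study which semigroups embed in the monoids $M_n(\T)$ of tropical matrices. We show that a cancellative semigroup embeds in $M_n(\T)$ if and only if it embeds in $\R \wr \cS_n$, and we classify the groups dividing $M_n(\T)$. We then prove that every inverse semigroup of tropical matrices has a finite ideal series whose factors consist of monomial maps between polytropes, and is a homomorphic image of an inverse subsemigroup of a wreath product of the real bicyclic monoid with a finite monoid. Together with a converse construction, this classifies the simple and $0$-simple inverse semigroups, and the bisimple and $0$-bisimple monoids, that have a faithful tropical representation.
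\end{abstract}
\maketitle

\section{Introduction}
Let $\T$ be the set $\R \cup \{-\infty\}$, made into a semiring with maximum as its sum and ordinary addition as its product. We call a semigroup \emph{tropical} if it embeds in the matrix monoid $M_n(\T)$ for some $n$. The bicyclic monoid is tropical \cite{IMargolis}, although it has no faithful finite-dimensional representation over a field. So are the free monogenic inverse semigroup \cite{DJK}, the plactic and Chinese monoids of finite rank \cite{JKPlactic, IMChinese}, and several families of one-relation monoids \cite{NB}. A basic problem of the subject is to decide which semigroups are tropical.

Two general obstructions are known: a tropical semigroup satisfies a non-trivial identity \cite{IMRanks}, and has polynomial growth if it is finitely generated \cite{dAP}. For groups there is a complete answer. Shitov \cite{SGroups} proved that a group embeds in $M_n(\T)$ exactly when it embeds in the group of units $\R \wr \cS_n$, and the maximal subgroups and Sch\"utzenberger groups of $M_n(\T)$ were determined by Izhakian, Johnson and Kambites \cite{IJK} and Aird \cite{Aird}. These theorems concern one $\cH$-class at a time, so they place no restriction on a semigroup whose $\cH$-classes are trivial.

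In this paper, we take up the problem for the two classical generalisations of groups, the cancellative semigroups and the inverse semigroups. For the first, the answer is as strong as it could be: \emph{every cancellative subsemigroup of $M_n(\T)$ is isomorphic to a semigroup of invertible matrices of the same size}. Moreover, every group dividing $M_n(\T)$ already divides $\R \wr \cS_n$ (Theorem~\ref{thm:cancellative}).

For inverse semigroups, the role of $\R$ passes to the real bicyclic monoid $\cB$ of translations between half-lines. We prove that \emph{every tropical inverse semigroup is a homomorphic image of an inverse subsemigroup of $\cB \wr \cI_m$ for some $m$}, where $\cI_m$ is the symmetric inverse monoid (Theorem~\ref{thm:cover}). This classifies tropical inverse semigroups up to homomorphic images. We also show that each has a finite ideal series whose factors are \emph{polytropal}, meaning that they consist of monomial maps between overlapping polytropes in finitely many real vector spaces (Theorem~\ref{thm:series}). Conversely, every polytropal semigroup is tropical (Theorem~\ref{thm:construction}). This takes the classification from single $\cH$-classes to single $\cJ$-classes and $\cD$-classes: \emph{a simple or $0$-simple inverse semigroup is tropical if and only if it is polytropal}, and \emph{a bisimple or $0$-bisimple monoid is tropical if and only if it embeds in some $\cB \wr \cI_m$} (Theorems~\ref{thm:simple} and~\ref{thm:bisimple}). For an arbitrary inverse semigroup, we obtain necessary conditions and sufficient conditions for embeddability, but not a single criterion.

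The result on cancellative semigroups rests on a rank inequality of Izhakian and Merlet \cite{IMRanks} and on a reduction of dimension used by Shitov \cite{SIdentity}. On the inverse side, the closest earlier work that we know of consists of the two examples above, Morrison and Tran's study of commuting Kleene stars \cite{MT}, and Merlet's description of how projectively bounded semigroups act \cite{Merlet}. The ideal series is in the spirit of the structure theory of linear semigroups \cite{OBook}.

The paper has six further sections. Section~\ref{sec:prelim} fixes notation and collects the facts we need about tropical matrices. Section~\ref{sec:cancel} treats cancellative semigroups and group divisors. In Section~\ref{sec:commuting}, we split any semilattice of tropical idempotents into finitely many pieces, in each of which multiplication is intersection of polytropes. In Section~\ref{sec:inverse}, we deduce the two structure theorems for inverse semigroups, and in Section~\ref{sec:construction} we construct representations of polytropal semigroups. Section~\ref{sec:classification} contains the classification of the simple and bisimple semigroups.

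\section{Preliminaries} \label{sec:prelim}
We write $[n] = \{1,\dots,n\}$, and $\cS_n$ and $\cI_n$ for the symmetric group and the symmetric inverse monoid on $[n]$. Vectors are rows, and matrices and partial maps act on the right.

\subsection{Semigroups}
We refer to \cite{CP, Lawson} for background. A semigroup \emph{divides} $S$ if it is a homomorphic image of a subsemigroup of $S$. A semigroup is \emph{simple} if it has one $\cJ$-class and \emph{bisimple} if it has one $\cD$-class; the terms \emph{$0$-simple} and \emph{$0$-bisimple} have their usual meanings. A regular semigroup is \emph{inverse} if and only if its idempotents commute. For commuting idempotents we write $f \preceq e$ if $f = ef$. A homomorphism is \emph{idempotent-pure} if only idempotents are mapped to idempotents.

Let $\cB$ be the inverse monoid of all maps $t \mapsto t + c$ with domain $\{t \in \R \colon t \geq a\}$, where $c \in \R$ and $a \in \T$. The bicyclic monoid is generated by the map with $(a,c) = (0,1)$ and its inverse. The wreath product $\cB \wr \cI_m$ consists of the partial bijections of a disjoint union of $m$ real lines which, on each line, are either nowhere defined or map into one line by an element of $\cB$.

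\subsection{Tropical matrices}
We write $A \oplus B$ for the entrywise maximum, $AB$ for the tropical product, and $\leq$ for the entrywise order, which is compatible with multiplication. The \emph{zero matrix} has every entry $-\infty$, and $I$ is the identity matrix. The upper triangular matrices form a monoid $UT_n(\T)$. As in \cite{IMargolis}, the monoid $\cB$ embeds in $UT_2(\T)$, by
\begin{equation} \label{eq:bicyclic}
(a,c) \mapsto \begin{pmatrix} 0 & a + c \\ -\infty & c \end{pmatrix}.
\end{equation}
Using these matrices as blocks embeds $\cB \wr \cI_m$ in $M_{2m}(\T)$.

A matrix is \emph{monomial} if it has exactly one finite entry in each row and column. The monomial matrices form the group of units $\R \wr \cS_n$ of $M_n(\T)$. We write $U = (\sigma, c)$ if the finite entries of $U$ are $U_{p,p\sigma} = c_p$. Then $U$ acts on $\R^n$ by $(yU)_{p\sigma} = y_p + c_p$, and
\[ (U^{-1}KU)_{p\sigma,q\sigma} = K_{p,q} + c_q - c_p \quad \text{for all } K \in M_n(\T). \]

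The \emph{rank} $\rk(A)$ will always mean the factor rank, that is, the least $r$ such that $A = BC$ where $B$ has $r$ columns. The zero matrix has rank $0$. Since $\rk(AB) \leq \min(\rk(A),\rk(B))$, rank is constant on the $\cJ$-classes of any semigroup of matrices.

A matrix $A \in M_n(\T)$ is \emph{non-singular} if the maximum of $\sum_i A_{i,i\sigma}$ over $\sigma \in \cS_n$ is finite and attained by exactly one $\sigma$. In this case, let $\pi(A)$ be the monomial matrix which retains only the entries $A_{i,i\sigma}$. Note that $\pi(A) \leq A$.

\begin{proposition}[\cite{IMRanks}] \label{prop:known}
Let $A, B \in M_n(\T)$.
\begin{enumerate}[(i)]
\item If $AB$ is non-singular, then so are $A$ and $B$, and $\pi(AB) = \pi(A)\pi(B)$.
\item If $A$ is singular, then $\rk(A^t) < n$ for all $t \geq (n-1)^2 + 1$.
\item $M_n(\T)$ satisfies a non-trivial semigroup identity.
\end{enumerate}
\end{proposition}
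Parts \textit{(ii)} and \textit{(iii)} follow from the two main theorems of \cite{IMRanks}. Part \textit{(i)} is older, and is recalled there in the form that the optimal permutations compose and their weights add. This gives the equality stated here, because $AB \geq \pi(A)\pi(B)$.

\subsection{Idempotents and polytropes}
We view $L \in M_r(\T)$ as a directed graph with an edge of weight $L_{p,q}$ from $p$ to $q$ whenever this entry is finite, and put
\[ P(L) = \{ y \in \R^r \colon y_p + L_{p,q} \leq y_q \text{ for all } p,q \}. \]
We call such a set a \emph{polytrope} if it has non-empty interior; unlike \cite{JKulas}, we allow it to be unbounded modulo the constant vectors. If $L$ has no cycle of positive weight, then $L^* = I \oplus L \oplus L^2 \oplus \cdots$ records the maximum weights of paths, and $P(L^*) = P(L)$.

A \emph{Kleene star} is an idempotent $K$ with zero diagonal. It is \emph{strict} if $K_{p,q} + K_{q,p} < 0$ for all $p \neq q$. All cycles of a strict Kleene star, other than loops, have negative weight, so it is non-singular with $\pi(K) = I$.

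For any Kleene star we have $K_{p,q} = \inf\{y_q - y_p \colon y \in P(K)\}$, as one sees by taking $y = xK$ with $x_p = 0$ and the other coordinates of $x$ very negative. It follows that $K \mapsto P(K)$ is an order-reversing bijection from the strict Kleene stars to the polytropes. Note that $P(K) \cap P(K') = P(K \oplus K')$, and that $P(K)U = P(U^{-1}KU)$ for monomial $U$.

Let $e \in M_n(\T)$ be an idempotent. Then $e_{i,j} + e_{j,k} \leq e_{i,k}$, and so $e_{i,i} \leq 0$. We call $i$ \emph{critical} if $e_{i,i} = 0$. The condition $e_{i,j} + e_{j,i} = 0$ defines an equivalence relation on the critical indices, whose classes are the \emph{critical classes} of $e$. For $N \subseteq [n]$, we write $e_{\bullet N}$, $e_{N \bullet}$ and $e_{NN}$ for the submatrices obtained by restricting the columns, the rows, or both, to $N$. The next lemma is standard.

\begin{lemma} \label{lem:idem}
Let $e$ be an idempotent other than the zero matrix, and let $N$ be a set of representatives of its critical classes. Then $e = e_{\bullet N}e_{N \bullet}$, the matrix $e_{NN} = e_{N\bullet}e_{\bullet N}$ is a strict Kleene star, and $\rk(e) = |N|$. In particular, an $r \times r$ idempotent of rank $r$ is a strict Kleene star.
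\end{lemma}
\begin{proof}
Suppose that $e_{i,j}$ is finite. As $e = e^{n+1}$, there is a walk from $i$ to $j$ of length $n+1$ and weight $e_{i,j}$. It visits some $k$ twice before its last edge. Deleting the closed walk between these visits leaves a non-empty walk, of weight at most $e_{i,j}$. Hence the closed walk has weight $0$, the index $k$ is critical, and $e_{i,j} = e_{i,k} + e_{k,j}$. If $p \in N$ represents $k$, then $e_{i,k} + e_{k,j} = e_{i,k} + e_{k,p} + e_{p,k} + e_{k,j} \leq e_{i,p} + e_{p,j}$. Thus $e = e_{\bullet N}e_{N\bullet}$, and $\rk(e) \leq |N|$.

Clearly $e_{NN}$ is a strict Kleene star. If $e_{NN} = BC$, where $B$ has fewer than $|N|$ columns, then $B_{p,k} + C_{k,p} = 0 = B_{q,k} + C_{k,q}$ for some $k$ and some $p \neq q$. This gives $e_{p,q} + e_{q,p} \geq 0$, a contradiction.
\end{proof}

\section{Cancellative semigroups and group divisors} \label{sec:cancel}
In this section, we show that every homomorphism from a subsemigroup of $M_n(\T)$ to a group is controlled by $\R \wr \cS_n$. The first lemma is proved by rearranging walks, a method used to find identities for triangular and non-singular matrices in \cite{ITriangular, IMaximal, OIdentities}.

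\begin{lemma} \label{lem:sandwich}
Suppose that $x, y \in M_n(\T)$ generate a semigroup $S$ of non-singular matrices, and that $\pi(x) = \pi(y)$ is diagonal. Then $wxw = wyw$ for some $w \in S$.
\end{lemma}
\begin{proof}
Let $d_i = x_{i,i} = y_{i,i}$. An entry of a word in $x$ and $y$ is the maximum weight of a walk labelled by that word. By Proposition~\ref{prop:known}\textit{(i)}, a word of length $\ell$ has diagonal entries $\ell d_i$, so replacing a closed subwalk by loops never decreases the weight. Hence each finite entry is attained by a walk which passes through distinct vertices $i_0,\dots,i_k$ in turn, looping at each for some time. Call its $k < n$ remaining edges \emph{moves}.

Let $z$ be a word containing every word of length $n$ as a factor, and let $w = z^n$. Take a walk as above for a finite entry of $wxw$, and choose $m$ with $d_{i_m}$ as large as possible.

Suppose that the walk has not reached $i_m$ by the end of the first $w$. Then one of the first $n$ copies of $z$ labels only loops, at some $i_j$ with $j < m$. The labels of the moves from $i_j$ to $i_m$ spell a factor of this copy of $z$. We may therefore make these moves consecutively at that place, and then loop at $i_m$ until the original time of arrival. The new walk has the same moves with the same labels, and some loops at other vertices have been replaced by loops at $i_m$. So its weight is no smaller.

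Symmetrically, by changing only the part of the walk after its departure from $i_m$, we may assume that it does not leave $i_m$ before the second $w$ begins. The middle letter now labels a loop, and changing it to $y$ does not affect the weight. Thus $wxw \leq wyw$, and the reverse inequality follows in the same way.
\end{proof}

\begin{proposition} \label{prop:grouphom}
Let $S$ be a subsemigroup of $M_n(\T)$, and let $\phi \colon S \to G$ be a homomorphism into a group generated by $\phi(S)$. Then $G$ is a homomorphic image of a subgroup of $\R \wr \cS_n$. If $\phi$ is injective, then $G$ embeds in $\R \wr \cS_n$.
\end{proposition}
\begin{proof}
We use induction on $n$. Suppose first that $S$ contains a singular matrix. By Proposition~\ref{prop:known}\textit{(ii)}, some $s \in S$ has rank less than $n$. If $n = 1$, then $s$ is a zero and $G$ is trivial. Otherwise, write $s = AB$, where $A$ has $n-1$ columns. Since $(BxA)(ByA) = B(xsy)A$, the set $T = \{BxA \colon x \in S\}$ is a subsemigroup of $M_{n-1}(\T)$. If $BxA = ByA$, then $sxs = sys$, and so $\phi(x) = \phi(y)$. Hence
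\[ T \to G, \quad BxA \mapsto \phi(xs) \]
is a well-defined homomorphism, which is injective if $\phi$ is. Its image contains $\phi(s)^2$, $\phi(s)^3$ and each $\phi(x)\phi(s)$, so generates $G$. The result follows by induction.

Suppose now that every element of $S$ is non-singular, so that $\pi \colon S \to \R \wr \cS_n$ is a homomorphism. Let $k = (n+1)!$. If $\pi(x) = \pi(y)$, then Lemma~\ref{lem:sandwich} applies to $x^k$ and $x^{k-1}y$, and cancelling in $G$ gives $\phi(x) = \phi(y)$. So $\phi$ induces a homomorphism $\psi \colon \pi(S) \to G$.

Any $a, b \in \pi(S)$ have a common right multiple, since $a^kb^k = b^ka^k$. Therefore the subgroup $H$ generated by $\pi(S)$ is its group of fractions, and $\psi$ extends to a surjective homomorphism $H \to G$ given by $ab^{-1} \mapsto \psi(a)\psi(b)^{-1}$. If $\phi$ is injective, then so are $\psi$ and this extension.
\end{proof}

\begin{theorem} \label{thm:cancellative}
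Let $n \geq 1$.
\begin{enumerate}[(i)]
\item A cancellative semigroup embeds in $M_n(\T)$ if and only if it embeds in $\R \wr \cS_n$.
\item A group divides $M_n(\T)$ if and only if it is a homomorphic image of a subgroup of $\R \wr \cS_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S \leq M_n(\T)$ be cancellative. If $aS \cap bS$ were empty, then $a$ and $b$ would generate a free subsemigroup, contrary to Proposition~\ref{prop:known}\textit{(iii)}. So $S$ embeds in a group by Ore's theorem \cite[Section~1.10]{CP}. Both forward implications now follow from Proposition~\ref{prop:grouphom}, and the converses hold because $\R \wr \cS_n \leq M_n(\T)$.
\end{proof}

\begin{corollary}
Every group dividing $M_n(\T)$ has an abelian normal subgroup of index at most $n!$. A finitely generated cancellative semigroup is tropical if and only if it embeds in a virtually abelian group.
\end{corollary}
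\begin{proof}
It remains only to note that a group with a normal subgroup $\Z^d$ of index $k$ embeds in $\Z^d \wr \cS_k$, and hence in $\R \wr \cS_{(d+1)k}$.
\end{proof}

\begin{example}
Consider the submonoid of the integer Heisenberg group generated by its two standard generators. It has polynomial growth, satisfies $xyzyx = yxzxy$, and has trivial Sch\"utzenberger groups, so it passes all the tests mentioned in the introduction. By Proposition~\ref{prop:grouphom}, it does not even divide any $M_n(\T)$.
\end{example}

\section{Commuting idempotents} \label{sec:commuting}
Throughout this section, $E$ is a semigroup of commuting idempotents in $M_n(\T)$ which does not contain the zero matrix. We show that $E$ falls into finitely many subsemilattices, each isomorphic to a family of polytropes under intersection.

\begin{definition}
For $e,f \in E$, write $e \equiv f$ if $\rk(eg) = \rk(fg)$ for all $g \in E$. The $\equiv$-class $\ol{e}$ is called the \emph{type} of $e$.
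\end{definition}

The relation $\equiv$ is a congruence, so the types form a semilattice, and each type is closed under multiplication. Taking $g = e$ and $g = f$ shows that idempotents of the same type have the same rank.

\begin{lemma} \label{lem:finite}
There are at most $2^{n^2}$ types.
\end{lemma}
\begin{proof}
For all $e,g \in E$, we have $e_{i,j} + g_{j,i} \leq (eg)_{i,i} \leq 0$, because $eg$ is idempotent. Define a relation on $[n]$ by
\[ \tau(e) = \{ (i,j) \colon e_{i,j} + g_{j,i} = 0 \text{ for some } g \in E \}. \]
We claim that $\tau(ef)$ is the composite of $\tau(e)$ and $\tau(f)$. If $e_{i,j} + g_{j,i} = 0$ and $f_{j,k} + h_{k,j} = 0$, then $(ef)_{i,k} + (hg)_{k,i} \geq 0$, so $(i,k) \in \tau(ef)$. Conversely, suppose that $(ef)_{i,k} + g_{k,i} = 0$, and choose $j$ with $(ef)_{i,k} = e_{i,j} + f_{j,k}$. Then $e_{i,j} + (fg)_{j,i} \geq 0$ and $f_{j,k} + (ge)_{k,j} \geq 0$, which proves the claim.

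If $e_{i,j} + e_{j,i} = 0$, then $(i,j)$ and $(j,i)$ lie in $\tau(e)$. Conversely, if $e_{i,j} + g_{j,i} = 0 = e_{j,i} + h_{i,j}$, then $e_{i,j} + e_{j,i} = -(h_{i,j} + g_{j,i}) \geq 0$. So $\tau(e)$ determines the critical classes of $e$, and hence $\rk(e)$. Therefore $\tau(e) = \tau(f)$ implies $e \equiv f$.
\end{proof}

\begin{lemma} \label{lem:samerank}
Let $e, f \in E$ have the same rank, with $f \preceq e$. Then $e \leq f$, the matrices $e$ and $f$ have the same critical classes, and $e_{i,j} = f_{i,j}$ whenever $i$ and $j$ lie in the same class. If $N$ is a set of representatives of the classes, then $f = e_{\bullet N}f_{NN}e_{N\bullet}$.
\end{lemma}
\begin{proof}
Let $N$ represent the classes of $e$, and put $A = e_{\bullet N}$ and $B = e_{N\bullet}$. From $f = efe$ we get $f_{NN} = BfA$ and $f = Af_{NN}B$. So $f_{NN}$ is an idempotent of rank $|N|$, and hence a strict Kleene star. In particular, $f \geq AB = e$. If $e_{i,j} + e_{j,i} = 0$, it follows that $f_{i,j} + f_{j,i} = 0$ and $f_{i,j} = e_{i,j}$. Thus each class of $e$ lies in a class of $f$, and distinct classes lie in distinct classes because $f_{NN}$ is strict.

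Finally, let $i$ be critical for $f$. Then $0 = e_{i,p} + f_{p,q} + e_{q,i}$ for some $p,q \in N$. This gives $0 \leq f_{p,q} + e_{q,p} \leq f_{p,q} + f_{q,p}$, so $p = q$. Hence $e_{i,p} + e_{p,i} = 0$, and $i$ is critical for $e$.
\end{proof}

Let $\alpha$ be a type. Comparing two elements of $\alpha$ with their product shows that all elements of $\alpha$ have the same critical classes, and the same entries within each class. Fix a set $N = N_\alpha$ of representatives of these classes. For $f \in \alpha$, define
\[ A_f = f_{\bullet N}, \quad B_f = f_{N\bullet}, \quad K_f = f_{NN}, \quad P_f = P(K_f) \subseteq \R^{N}. \]
Then $f = A_fB_f$, $K_f = B_fA_f$, $A_fK_f = A_f$ and $K_fB_f = B_f$. If $h \preceq f$ in $\alpha$, then $I \leq K_f \leq K_h$, so $K_fK_h = K_h = K_hK_f$. Lemma~\ref{lem:samerank} therefore gives
\begin{equation} \label{eq:below}
h = A_fK_hB_f, \quad A_h = A_fK_h, \quad B_h = K_hB_f.
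\end{equation}

The next result is the key step. It says that an idempotent of any rank acts on all the polytropes of a lower type by intersecting them with one fixed set.

\begin{proposition} \label{prop:intersect}
Let $\alpha$ be a type, and let $g \in E$ with $\alpha \preceq \ol{g}$. Let $L^\alpha_g$ be the entrywise infimum of the matrices $K_{fg}$ for $f \in \alpha$. Then
\[ P_{fg} = P_f \cap P(L^\alpha_g) \quad \text{for all } f \in \alpha. \]
\end{proposition}
\begin{proof}
Fix $f \in \alpha$, and write $N = N_\alpha$, $K = K_{fg}$ and $L = L^\alpha_g$. Since $K \geq K_f \oplus L$, the left side is contained in the right.

For distinct $p,q \in N$, call $(p,q)$ \emph{essential} if $K_{p,q}$ is finite and $K_{p,m} + K_{m,q} < K_{p,q}$ for all $m \in N \setminus \{p,q\}$. Every finite off-diagonal entry of $K$ is the weight of a path of essential edges. Indeed, since $K$ is strict, a loop-free walk attaining the entry has no repeated vertex, and a longest such walk has only essential edges. So it suffices to show that if $(p,q)$ is essential and $K_{p,q} > f_{p,q}$, then $K_{p,q} \leq L_{p,q}$.

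Choose $j \in [n]$ with $K_{p,q} = f_{p,j} + g_{j,q}$. As $f_{q,q} = 0$ and $gf = fg$, equation (\ref{eq:below}) gives
\[ g_{j,q} \leq (gf)_{j,q} = (A_fK)_{j,q} = f_{j,m} + K_{m,q} \]
for some $m \in N$. Therefore
\[ K_{p,q} \leq f_{p,j} + f_{j,m} + K_{m,q} \leq f_{p,m} + K_{m,q} \leq K_{p,m} + K_{m,q}. \]
Since $(p,q)$ is essential, $m \in \{p,q\}$. If $m = q$, then $K_{p,q} \leq f_{p,q}$, contrary to assumption. So $m = p$, and the first inequality shows that $j$ lies in the critical class of $p$. Hence $f'_{p,j} = f_{p,j}$ for every $f' \in \alpha$, and
\[ (f'g)_{p,q} \geq f'_{p,j} + g_{j,q} = K_{p,q}. \]
Taking the infimum over $f'$ completes the proof.
\end{proof}

\begin{corollary} \label{cor:polytropes}
The map $f \mapsto P_f$ is injective on each type $\alpha$, and $P_{ef} = P_e \cap P_f$ for all $e,f \in \alpha$.
\end{corollary}
\begin{proof}
For $e, f \in \alpha$ we have $K_{fe} \geq K_e$, with equality when $f = e$. So $L^\alpha_e = K_e$, and the second statement follows. If $P_e = P_f$, then $K_{ef} = K_e$, so $ef = A_eK_eB_e = e$ by (\ref{eq:below}). Similarly, $ef = f$.
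\end{proof}

\section{Structure of the inverse semigroups} \label{sec:inverse}
We now add the non-idempotent elements to the picture. In this section, $S$ is an inverse subsemigroup of $M_n(\T)$ with semilattice of idempotents $E$. Replacing each $s$ by the block diagonal matrix with blocks $s$ and $(0)$ if necessary, we assume that $S$ does not contain the zero matrix.

For $s \in S$ and $e,g \in E$, the elements $(s^{-1}es)g$ and $e(sgs^{-1})$ are $\cJ$-related, as each is obtained from the other by conjugating with $s$ or $s^{-1}$. They therefore have the same rank, and so $e \equiv f$ implies $s^{-1}es \equiv s^{-1}fs$. For each type $\alpha \preceq \ol{ss^{-1}}$, we may thus define
\[ \alpha s = \ol{s^{-1}es}, \quad \text{where } e \in \alpha. \]
As in the Munn representation \cite{Lawson}, this is an action of $S$ by partial bijections, in which $s$ maps the types below $\ol{ss^{-1}}$ isomorphically onto the types below $\ol{s^{-1}s}$. The types $\alpha$ and $\alpha s$ have the same rank.

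\begin{lemma} \label{lem:cocycle}
Let $s \in S$, and suppose that $\beta = \alpha s$ is defined.
\begin{enumerate}[(i)]
\item For $e \in \alpha$ and $f \in \beta$, the square matrix $B_esA_f$ is non-singular, and $U_\alpha(s) = \pi(B_esA_f)$ does not depend on $e$ or $f$.
\item If $\beta t$ is defined, then $U_\alpha(st) = U_\alpha(s)U_\beta(t)$. If $s$ is idempotent, then $U_\alpha(s) = I$. In particular, $U_\beta(s^{-1}) = U_\alpha(s)^{-1}$.
\item Let $e \in \alpha$ with $e \preceq ss^{-1}$, and put $f = s^{-1}es$ and $U = U_\alpha(s)$. Then $K_f = U^{-1}K_eU$, $P_f = P_eU$ and $es = A_eUB_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} Let $e' = e(sfs^{-1})$, which lies in $\alpha$. Then
\[ (B_esA_f)(B_fs^{-1}A_e) = B_e(sfs^{-1})A_e = K_{e'} \]
is non-singular, and hence so is $B_esA_f$. If $e_1 \preceq e$ in $\alpha$ and $f_1 \preceq f$ in $\beta$, then $B_{e_1}sA_{f_1} = K_{e_1}(B_esA_f)K_{f_1}$ by (\ref{eq:below}). So $\pi$ takes the same value for $(e_1,f_1)$ as for $(e,f)$. Any two choices of $(e,f)$ have a common lower bound, which proves \textit{(i)}.

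\textit{(ii)} For $g \in \beta t$, we have $(B_esA_f)(B_ftA_g) = B_e(sfs^{-1})stA_g = B_{e'}stA_g$, and we apply $\pi$. If $s$ is idempotent, then $B_esA_e = K_{es}$.

\textit{(iii)} Put $X = B_esA_f$ and $Y = B_fs^{-1}A_e$. Then $XY = K_e$, $YX = K_f$, $X \geq U$ and $Y \geq U^{-1}$. Hence $K_eU \leq K_eX = X$ and $XU^{-1} \leq XY = K_e$, so that $X = K_eU$. Dually, $X = UK_f$, which gives the first two equalities. Finally, $es = esf = A_eXB_f = A_eUB_f$.
\end{proof}

\begin{definition} \label{def:polytropal}
Let $X$ be a disjoint union of finitely many spaces $\R^{r_i}$, called \emph{sheets}. An inverse semigroup of partial bijections of $X$ is \emph{polytropal} if
\begin{enumerate}[(i)]
\item on each sheet, each of its elements is either nowhere defined, or is the restriction to a polytrope of a monomial map from that sheet onto a sheet; and
\item if the domains of two elements both meet a sheet, then they have a common point in that sheet.
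\end{enumerate}
An abstract semigroup is \emph{polytropal} if it is isomorphic to one of these.
\end{definition}

Since polytropes have non-empty interior, the monomial maps in \textit{(i)} are uniquely determined.

\begin{theorem} \label{thm:series}
Every tropical inverse semigroup $S$ has a finite chain of ideals $S_1 \subset \dots \subset S_l = S$ such that $S_1$ and all the Rees quotients $S_i/S_{i-1}$ are polytropal.
\end{theorem}
\begin{proof}
Let $\nu(s)$ be the number of types $\alpha \preceq \ol{ss^{-1}}$. Then $\nu(s) = \nu(s^{-1})$ and $\nu(st) \leq \nu(s)$, and hence also $\nu(st) \leq \nu(t)$. By Lemma~\ref{lem:finite}, the sets $J_k = \{s \colon \nu(s) \leq k\}$ for $k \geq 1$ form a finite chain of ideals.

Fix $k$, and take a sheet $\R^{N_\alpha}$ for each type $\alpha$ which has exactly $k$ types less than or equal to it. If $\nu(s) < k$, let $\theta_s$ be the empty map. If $\nu(s) = k$ and $\alpha = \ol{ss^{-1}}$, let $\theta_s$ be the restriction of $U_\alpha(s)$ to $P_{ss^{-1}}$. By Lemma~\ref{lem:cocycle}\textit{(iii)}, its range is the polytrope $P_{s^{-1}s}$ in the sheet of $\beta = \ol{s^{-1}s}$.

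We check that $\theta_s\theta_t = \theta_{st}$, for which we may assume that $\nu(s) = \nu(t) = k$. Now $\nu(st) = k$ if and only if $\alpha(st)$ is defined, which happens if and only if $\beta = \ol{tt^{-1}}$. If this fails, then both maps are empty. If it holds, then, by Corollary~\ref{cor:polytropes} and Lemma~\ref{lem:cocycle}, the domain of $\theta_s\theta_t$ is
\[ (P_{s^{-1}s} \cap P_{tt^{-1}})U_\alpha(s)^{-1} = P_{s^{-1}stt^{-1}}U_\beta(s^{-1}) = P_{stt^{-1}s^{-1}}, \]
and both maps are restrictions of $U_\alpha(s)U_\beta(t)$.

If $\nu(s) = k$, then $\theta_s$ determines $\alpha$, $\beta$ and $U_\alpha(s)$. It also determines $e = ss^{-1}$ and $f = s^{-1}s$, by Corollary~\ref{cor:polytropes}, and hence $s = A_eU_\alpha(s)B_f$. So $\theta$ gives a faithful representation of $J_k/J_{k-1}$, or of $J_1$ when $k = 1$. Condition \textit{(ii)} of Definition~\ref{def:polytropal} holds by Corollary~\ref{cor:polytropes}.
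\end{proof}

The theorem describes each factor separately. Proposition~\ref{prop:intersect} also controls the action of the higher factors on the lower ones, and this gives a description of the whole semigroup.

\begin{theorem} \label{thm:cover}
Every tropical inverse semigroup is the image of an inverse subsemigroup of some $\cB \wr \cI_m$ under an idempotent-pure homomorphism. Consequently, the homomorphic images of tropical inverse semigroups are exactly the homomorphic images of inverse subsemigroups of the monoids $\cB \wr \cI_m$.
\end{theorem}
\begin{proof}
For each type $\alpha$, take a real line $(\alpha,p)$ for each $p \in N_\alpha$, and a real line $(\alpha,p,q)$ for each pair of distinct $p,q \in N_\alpha$. Let $m$ be the total number of lines. For $s \in S$, we define $\omega(s) \in \cB \wr \cI_m$ as follows. If $\alpha s$ is undefined, then $\omega(s)$ is undefined on the lines belonging to $\alpha$. If $\alpha s = \beta$, write $U = U_\alpha(s) = (\sigma,c)$ and $L = L^\alpha_{ss^{-1}}$. Then $\omega(s)$ maps
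\begin{itemize}
\item the whole line $(\alpha,p)$ to $(\beta,p\sigma)$, by $t \mapsto t + c_p$; and
\item the part $t \geq L_{p,q}$ of $(\alpha,p,q)$ to $(\beta,p\sigma,q\sigma)$, by $t \mapsto t + c_q - c_p$.
\end{itemize}
Here $L$ is the infimum of the $K_e$ with $e \in \alpha$ and $e \preceq ss^{-1}$. Conjugation by $s$ maps these idempotents bijectively to those of type $\beta$ below $s^{-1}s$. So Lemma~\ref{lem:cocycle}\textit{(iii)} gives $L^\beta_{s^{-1}s} = U^{-1}LU$, and hence $\omega(s^{-1}) = \omega(s)^{-1}$. The maps $\omega(s)$ therefore generate an inverse subsemigroup $T$ of $\cB \wr \cI_m$.

Let $w = \omega(s_1)\cdots\omega(s_k)$ and $s = s_1 \cdots s_k$. We show that $w$ determines $s$. By Lemma~\ref{lem:cocycle}\textit{(ii)}, the action of $w$ on the lines $(\alpha,p)$ determines the partial map $\alpha \mapsto \alpha s$ and all the matrices $U_\alpha(s)$. When $\alpha s$ is defined, let $Q_\alpha(w)$ be the set of $y \in \R^{N_\alpha}$ such that, for all $p \neq q$, the point $y_q - y_p$ of the line $(\alpha,p,q)$ lies in the domain of $w$. We claim that
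\begin{equation} \label{eq:trace}
P_f \cap Q_\alpha(w) = P_{fss^{-1}} \quad \text{for all } f \in \alpha.
\end{equation}
For $k = 1$, this is Proposition~\ref{prop:intersect}. For $k > 1$, write $w = \omega(s_1)w'$ and $s = s_1s'$, and put $U = U_\alpha(s_1)$ and $h = s_1^{-1}fs_1$. By definition, $Q_\alpha(w) = Q_\alpha(\omega(s_1)) \cap Q_{\alpha s_1}(w')U^{-1}$. So, by induction and Lemma~\ref{lem:cocycle}\textit{(iii)},
\begin{align*}
P_f \cap Q_\alpha(w) &= P_{fs_1s_1^{-1}} \cap Q_{\alpha s_1}(w')U^{-1} = (P_h \cap Q_{\alpha s_1}(w'))U^{-1} \\
&= P_{hs's'^{-1}}U^{-1} = P_{fss^{-1}}.
\end{align*}

Now take $\alpha = \ol{ss^{-1}}$, which is the greatest type on which $s$ is defined. By (\ref{eq:trace}) and Corollary~\ref{cor:polytropes}, the idempotent $e = ss^{-1}$ is the greatest $f \in \alpha$ with $P_f \subseteq Q_\alpha(w)$. Next, $s^{-1}s$ is the unique idempotent of type $\alpha s$ with polytrope $P_eU_\alpha(s)$. Finally, $s = A_eU_\alpha(s)B_{s^{-1}s}$. Thus $w \mapsto s$ is a well-defined homomorphism from $T$ onto $S$.

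If $s$ is idempotent, then $\alpha s = \alpha$ and $U_\alpha(s) = I$ whenever these are defined, so $w$ is a restriction of the identity map. Hence the homomorphism is idempotent-pure. The last statement follows because $\cB \wr \cI_m$ is tropical.
\end{proof}

The monoids $UT_n(\T)$ generate pairwise distinct varieties \cite{AIdentities}. For their inverse subsemigroups, this hierarchy collapses.

\begin{corollary}
For every $n$, every inverse subsemigroup of $UT_n(\T)$ satisfies all the semigroup identities of the bicyclic monoid.
\end{corollary}
\begin{proof}
Let $D(s) = \{i \colon s_{i,i} \neq -\infty\}$. For triangular matrices, $D(st) = D(s) \cap D(t)$, and so $D(s^{-1}) = D(s)$. An idempotent $e$ has rank $|D(e)|$, so $D(e) = D(f)$ implies $e \equiv f$. Since $D(s^{-1}es) = D(ess^{-1})$, we have $\alpha s = \alpha$ whenever this is defined. Also, $B_esA_e$ is triangular, so $U_\alpha(s)$ is diagonal.

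Thus the semigroup $T$ in the last proof maps each line into itself. By (\ref{eq:bicyclic}), with the zero matrix representing the empty map, $T$ embeds in $UT_2(\T)^m$. Finally, $UT_2(\T)$ satisfies the same identities as the bicyclic monoid \cite[Theorem~4.1]{DJK}.
\end{proof}

\section{Representations of polytropal semigroups} \label{sec:construction}
In this section, we prove that every polytropal semigroup is tropical. One cannot simply represent a polytrope by its Kleene star, since Kleene stars need not commute even when their polytropes overlap \cite{MT}. We instead pass to larger matrices, indexed by collections of edges.

Let $S$ be a semigroup of maps as in Definition~\ref{def:polytropal}, and discard any sheet which meets no domain. Let $\cK_i$ be the set of Kleene stars of the domains in the $i$th sheet. By condition \textit{(ii)}, this set is closed under $(K,K') \mapsto (K \oplus K')^*$, so any two of its elements have an upper bound in $\cK_i$.

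For coordinates $p,q$ of the $i$th sheet, write $p \to q$ if $K_{p,q}$ is finite for some $K \in \cK_i$. This is a preorder, whose equivalence classes we call \emph{blocks}. We call a Kleene star $K$ \emph{admissible} if $K_{p,q} = -\infty$ unless $p \to q$, and $K_{p,q} \leq 0$ whenever $p$ and $q$ lie in one block. We call a monomial map $(\sigma,c)$ between two sheets \emph{admissible} if $\sigma$ is an isomorphism of the preorders and $c$ is constant on each block.

If $K$ and $K'$ are admissible, then every cycle of $K \oplus K'$ stays in one block. So $(K \oplus K')^*$ exists and is admissible. Conjugation by an admissible monomial map also preserves admissibility.

\begin{lemma} \label{lem:normal}
After translating the coordinates of each sheet, all elements of the sets $\cK_i$, and all monomial maps occurring in $S$, are admissible.
\end{lemma}
\begin{proof}
Let $M^i$ be the entrywise supremum of $\cK_i$, allowing the value $+\infty$. For $K,K' \in \cK_i$, a common upper bound shows that $K_{p,q} + K'_{q,p} \leq 0$ and $K_{m,p} + K'_{p,q} \leq M^i_{m,q}$. Hence, within each block, the entries of $M^i$ are finite and satisfy $M^i_{m,p} + M^i_{p,q} \leq M^i_{m,q}$. For $q$ in a block $C$, put
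\[ z_q = \frac{1}{|C|}\sum_{m \in C} M^i_{m,q}. \]
Then $z_p + M^i_{p,q} \leq z_q$ for $p,q \in C$. In the coordinates $y - z$, the entry $K_{p,q}$ becomes $K_{p,q} + z_p - z_q \leq 0$, as required.

Suppose that $s \in S$ maps part of sheet $i$ into sheet $j$ by $U = (\sigma,c)$. Then $s$ gives a bijection from the domains in sheet $i$ which lie inside the domain of $s$, to the domains in sheet $j$ which lie inside its range. The corresponding Kleene stars are cofinal in $\cK_i$ and $\cK_j$, so
\[ M^j_{p\sigma,q\sigma} = M^i_{p,q} + c_q - c_p. \]
Hence $\sigma$ is an isomorphism of preorders. For $q \in C$, it also follows that $z_{q\sigma} = z_q + c_q - \ol{c}$, where $\ol{c}$ is the average of $c$ over $C$. In the new coordinates, $c_q$ becomes $c_q + z_q - z_{q\sigma} = \ol{c}$.
\end{proof}

\begin{lemma} \label{lem:networks}
For each sheet $i$, there are a finite set $\cF_i$ and an injective map $\rho$ from the admissible Kleene stars to the $\cF_i \times \cF_i$ tropical matrices, such that
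\[ \rho(K)\rho(K') = \rho((K \oplus K')^*). \]
Moreover, for each admissible monomial map $U$ from sheet $i$ to sheet $j$, there is an $\cF_i \times \cF_j$ monomial matrix $\widehat{U}$, such that $\widehat{UU'} = \widehat{U}\widehat{U'}$ and $\rho(U^{-1}KU) = \widehat{U}^{-1}\rho(K)\widehat{U}$.
\end{lemma}
\begin{proof}
Fix a sheet, of dimension $r$. An \emph{edge} is a pair $(p,q)$ with $p \neq q$ and $p \to q$. It is \emph{short} if $p$ and $q$ lie in one block, and \emph{long} otherwise. Let $\ell(p)$ be the largest number of blocks in a chain strictly below the block of $p$, and let the \emph{height} of $(p,q)$ be $\ell(q) - \ell(p)$. Short edges have height $0$, and long edges have height between $1$ and $r - 1$.

A \emph{network} consists of a set of short edges and a finite multiset of long edges. We add networks by taking the union of the sets and the sum of the multisets. This makes them a commutative monoid, with identity $\emptyset$, in which each short edge is idempotent. The height of a network is the sum of the heights of its edges, and is additive. Let $\cF_i$ be the finite set of networks of height less than $r$.

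For admissible $K$, let $K(Z)$ be the sum of the $K_{p,q}$ over the edges of the network $Z$, counting long edges with multiplicity. Since short edges have non-positive weight,
\begin{equation} \label{eq:super}
K(Z + Z') \geq K(Z) + K(Z').
\end{equation}
Write $F \red G$ if $G$ can be obtained from $F$ by finitely many steps, possibly none, of the form
\[ Y + (a,m) + (m,b) \longmapsto Y + (a,b), \]
where $Y$ is a network and $a,m,b$ are distinct. This relation is transitive, is compatible with addition, and preserves height. For $F,G \in \cF_i$, define
\[ \rho(K)_{F,G} = \max\{ K(Z) \colon F + Z \red G \}. \]
The maximum is over a subset of $\cF_i$, and is $-\infty$ if that subset is empty.

Let $K'' = (K \oplus K')^*$. If $F + Z \red G$ and $G + Z' \red H$, then $F + Z + Z' \red H$, and $K''(Z + Z') \geq K(Z) + K'(Z')$ by (\ref{eq:super}). So $\rho(K)\rho(K') \leq \rho(K'')$.

Conversely, let $F + Z \red H$ with $K''(Z)$ finite. For each edge $(p,q)$ of $Z$, choose a path from $p$ to $q$ without repeated vertices, each of whose edges is weighted by $K$ or by $K'$, with total weight $K''_{p,q}$. Let $Z_1$ be the sum of all the edges weighted by $K$ in these paths, and $Z_2$ the sum of those weighted by $K'$. Then $Z_1 + Z_2 \red Z$, and $K(Z_1) + K'(Z_2) \geq K''(Z)$ by (\ref{eq:super}). The network $G = F + Z_1$ satisfies $G + Z_2 \red H$, so its height is at most that of $H$, and $G \in \cF_i$. Thus $\rho(K)_{F,G} + \rho(K')_{G,H} \geq K''(Z)$, which proves the product formula.

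For injectivity, we show that $\rho(K)_{\emptyset,(p,q)} = K_{p,q}$ for each edge $(p,q)$. Taking $Z = (p,q)$ gives one inequality. Suppose that $Z \red (p,q)$. Undoing a step preserves the existence of a walk from $p$ to $q$, so $Z$ contains a path from $p$ to $q$ without repeated vertices. This path has height $\ell(q) - \ell(p)$, which is the height of $Z$. Hence the rest of $Z$ consists of short edges, and $K(Z)$ is at most the weight of the path, which is at most $K_{p,q}$.

Finally, let $U = (\sigma,c)$ be admissible. Then $\sigma$ induces a bijection on networks which preserves sums, height and $\red$. Let $c(F)$ be the sum of $c_q - c_p$ over the edges $(p,q)$ of $F$. Short edges contribute $0$, so $c(F)$ is additive and is preserved by $\red$. Let $\widehat{U}$ have finite entries $\widehat{U}_{F,F\sigma} = c(F)$. It is immediate that $\widehat{UU'} = \widehat{U}\widehat{U'}$. If $F + Z \red G$, then
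\[ (U^{-1}KU)(Z\sigma) = K(Z) + c(Z) = K(Z) + c(G) - c(F). \]
Taking the maximum over $Z$ gives the last equality in the statement.
\end{proof}

\begin{theorem} \label{thm:construction}
Every polytropal semigroup is tropical.
\end{theorem}
\begin{proof}
Choose coordinates as in Lemma~\ref{lem:normal}. To $s \in S$, we assign a block matrix with one block row and one block column for each sheet. If $s$ maps the polytrope $P(K)$ in sheet $i$ into sheet $j$ by $U$, then the $(i,j)$ block is
\[ \begin{pmatrix} \rho(K)\widehat{U} & -\infty \\ -\infty & U \end{pmatrix}. \]
All other blocks are zero. This matrix determines $j$, $U$ and $K$ for each $i$, and hence determines $s$.

Suppose also that $t$ maps $P(K')$ in sheet $j$ into sheet $k$ by $U'$. By condition \textit{(ii)} of Definition~\ref{def:polytropal}, the range of $s$ meets the domain of $t$ in sheet $j$. So $st$ maps $P(K'')$ in sheet $i$ into sheet $k$ by $UU'$, where $K'' = (K \oplus UK'U^{-1})^*$. By Lemma~\ref{lem:networks},
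\[ \rho(K)\widehat{U}\rho(K')\widehat{U'} = \rho(K)\rho(UK'U^{-1})\widehat{U}\widehat{U'} = \rho(K'')\widehat{UU'}. \]
If instead $s$ is undefined on sheet $i$, or $t$ is undefined on sheet $j$, then $st$ is undefined on sheet $i$ and the $i$th block row of the product is zero. The assignment is therefore a homomorphism.
\end{proof}

\section{Classification of the simple and bisimple semigroups} \label{sec:classification}
We now combine the previous two sections. We first show that, for simple regular monoids, commutativity of idempotents need not be assumed.

\begin{lemma} \label{lem:regular}
A tropical regular monoid which is simple or $0$-simple is inverse.
\end{lemma}
\begin{proof}
Let $S$ be such a monoid, with identity $e$. If $e$ is the zero matrix, then $S$ is trivial. Otherwise, with $N$ as in Lemma~\ref{lem:idem}, the map $x \mapsto e_{N\bullet}xe_{\bullet N}$ is an injective homomorphism which takes $e$ to a strict Kleene star. So we may assume that $e$ is non-singular.

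Call $x \in S$ non-zero if $e \in SxS$; at most one element, the zero of $S$, fails to be non-zero. By Proposition~\ref{prop:known}\textit{(i)}, non-zero elements are non-singular. Hence every non-zero idempotent $f$ has $\pi(f) = I$, and so $f \geq I$.

Let $f$ and $g$ be idempotents with $fg$ non-zero, and choose $x \in S$ with $fg = fgxfg$. Applying $\pi$ gives $\pi(x) = I$, so $x \geq I$. Therefore $fg \geq fgfg \geq fg \oplus gf$. It follows that $fgfg = fg$, so that $gf$ is non-zero, and that $fg \geq gf$. By symmetry, $fg = gf$. If neither product is non-zero, then both equal the zero of $S$.
\end{proof}

\begin{theorem} \label{thm:simple}
Let $S$ be a simple or $0$-simple semigroup which is either an inverse semigroup or a regular monoid. Then $S$ is tropical if and only if it is polytropal.
\end{theorem}
\begin{proof}
If $S$ is tropical, then it is inverse by Lemma~\ref{lem:regular}. The chain in Theorem~\ref{thm:series} is either $S$ alone or $\{0\} \subset S$, so $S$ is isomorphic to one of its factors. The converse is Theorem~\ref{thm:construction}.
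\end{proof}

When there is only one non-zero $\cD$-class, polytropes can be replaced by half-lines. This gives the analogue for $\cD$-classes of Shitov's theorem on groups.

\begin{theorem} \label{thm:bisimple}
Let $S$ be a bisimple or $0$-bisimple semigroup which is either an inverse semigroup or a monoid. Then $S$ is tropical if and only if it embeds in $\cB \wr \cI_m$ for some $m$.
\end{theorem}
\begin{proof}
We know that $\cB \wr \cI_m$ is tropical, so suppose that $S$ is tropical. A bisimple or $0$-bisimple monoid is regular, so $S$ is inverse by Lemma~\ref{lem:regular}. Realise $S$ as in the proof of Theorem~\ref{thm:series}, so that each domain lies in a single sheet, and choose coordinates as in Lemma~\ref{lem:normal}.

If $S$ has a zero which is a non-empty map, then there is one sheet and every monomial map is the identity. In this case $S$ is a semilattice with at most two elements, and embeds in $\cB \wr \cI_1$. So we may assume that all the non-empty maps in $S$ are $\cD$-related. Any two elements of $\cK_i$ are then conjugate by a monomial matrix, and so have the same number of finite entries. As they also have a common upper bound in $\cK_i$, every $K \in \cK_i$ has $K_{p,q}$ finite for all $p \to q$.

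Call a pair of blocks $(C,D)$ \emph{adjacent} if $C$ lies strictly below $D$, with no block between them. For such a pair and admissible $K$, put
\[ \kappa_{C,D}(K) = \max\{K_{p,q} \colon p \in C,\ q \in D\}. \]
A path from $C$ to $D$ consists of one edge from $C$ to $D$ together with short edges, which have non-positive weight. Hence, for admissible $K$, $K'$ and $U = (\sigma,c)$,
\begin{align}
\kappa_{C,D}((K \oplus K')^*) &= \max(\kappa_{C,D}(K),\kappa_{C,D}(K')), \label{eq:kappa1} \\
\kappa_{C\sigma,D\sigma}(U^{-1}KU) &= \kappa_{C,D}(K) + c_D - c_C, \label{eq:kappa2}
\end{align}
where $c_C$ is the value of $c$ on $C$.

Take one real line for each coordinate of each sheet, and one for each adjacent pair. If $s$ is the restriction of $U = (\sigma,c)$ to $P(K)$, define $\omega(s)$ on the lines of that sheet as follows. It maps the line $p$ to the line $p\sigma$ by $t \mapsto t + c_p$. It maps the part $t \geq \kappa_{C,D}(K)$ of the line $(C,D)$ to the line $(C\sigma,D\sigma)$ by $t \mapsto t + c_D - c_C$. If $s$ is empty, let $\omega(s)$ be empty. By (\ref{eq:kappa1}) and (\ref{eq:kappa2}), $\omega$ is a homomorphism into $\cB \wr \cI_m$.

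Suppose that $\omega(s) = \omega(t)$, with $s$ and $t$ non-empty. Then $s$ and $t$ are restrictions of the same monomial map, and we must show that they have the same domain. Let $P(K)$ be the domain of $s$, and let $P(K') \subseteq P(K)$ be its intersection with the domain of $t$. By (\ref{eq:kappa1}), $\kappa_{C,D}(K') = \kappa_{C,D}(K)$ for every adjacent pair.

The identity maps on $P(K)$ and $P(K')$ are $\cD$-related in $S$, so $K' = U^{-1}KU$ for some admissible $U = (\sigma,c)$. By (\ref{eq:kappa2}),
\[ \kappa_{C\sigma,D\sigma}(K) = \kappa_{C,D}(K) + c_D - c_C \]
for every adjacent pair. Let $k$ be the order of $\sigma$, so that $U^k$ is translation by a vector $v$ which is constant on blocks. Applying the last equation $k$ times gives $\kappa_{C,D}(K) = \kappa_{C,D}(K) + v_D - v_C$. These numbers are finite, so $v_C = v_D$ for every adjacent pair, and hence $v_p = v_q$ whenever $p \to q$. Therefore $U^k$ maps $P(K)$ onto itself, and
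\[ P(K) = P(K)U^k \subseteq P(K)U = P(K') \subseteq P(K). \]
So the domain of $s$ is contained in that of $t$. By symmetry, $s = t$.
\end{proof}

We end with two examples which mark the limits of Theorem~\ref{thm:cover}. The first shows that its homomorphism cannot always be chosen to be an isomorphism, and that Theorem~\ref{thm:bisimple} does not extend to simple semigroups.

\begin{example}
For real numbers $a,b,c$ with $c \geq a + b$, let
\[ P(a,b,c) = \{ y \in \R^3 \colon y_2 - y_1 \geq a,\ y_3 - y_2 \geq b,\ y_3 - y_1 \geq c \}. \]
Let $S$ be the inverse semigroup of all translations between these polytropes. Any two of them meet, and each contains a translate of every other. So $S$ is simple and polytropal, and hence tropical.

For $t \in \Z$, let $e_t$ and $f_t$ be the identity maps on $P(t,-t,0)$ and $P(t,-t,1)$. Then $f_t \prec e_t$, and $e_ue_t \preceq f_t$ whenever $u \neq t$. Suppose that $S$ embeds in $\cB \wr \cI_m$, whose idempotents form a direct product of $m$ chains. For each $t$, some coordinate distinguishes $f_t$ from $e_t$, and one coordinate does so for two distinct integers $t$ and $u$. We may assume that $e_t \preceq e_u$ in this coordinate. But then $e_ue_t = e_t \succ f_t$ in this coordinate, a contradiction.
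\end{example}

The second example shows that a homomorphic image of a tropical inverse semigroup need not be tropical.

\begin{example}
In the notation of (\ref{eq:bicyclic}), consider the pairs $((a,c),(b,-c)) \in \cB \times \cB$ with $a,b,c \in \Z$ and $a + b \geq 0$. They form a tropical inverse semigroup, in which those with $a + b > 0$ form an ideal. The Rees quotient is the Brandt semigroup of $\Z \times \Z$ matrix units, which is $0$-simple and has infinitely many non-zero idempotents with pairwise product zero.

In a polytropal realisation, the zero would have to be the empty map, since otherwise all elements would act identically on a sheet meeting its domain, and we could discard that sheet as follows. The elements defined on it are all the elements, two distinct non-zero idempotents have domains meeting exactly in that of the zero, and conjugacy by the identity monomial map forces these domains to coincide, so the sheet distinguishes no two elements. Once the zero is the empty map, the non-zero idempotents must occupy pairwise disjoint non-empty sets of sheets, which is impossible. By Theorem~\ref{thm:simple}, this semigroup is not tropical.
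\end{example}

For inverse semigroups with several $\cJ$-classes, Theorems~\ref{thm:series} and~\ref{thm:cover} give necessary conditions for a faithful tropical representation, and Theorem~\ref{thm:construction} gives a sufficient one. What remains is an extension problem.

\begin{question}
Which inverse semigroups having a finite ideal series with polytropal factors are tropical?
\end{question}

\end{document}
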